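\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\title{The Hilbert Series of the Algebra\\ of Multiple Harmonic $q$-Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
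\maketitle

\begin{abstract}
Takeyama enlarged the span of the $q$-multiple zeta values to an algebra with double shuffle relations. We relate the dimensions of the two spaces in every weight. The relation contains an explicit polynomial, which is the difference of the denominators conjectured by Okounkov and by Bachmann and K\"uhn. It follows that Okounkov's conjecture implies the full lower bound in the Bachmann--K\"uhn conjecture. We also prove, unconditionally, a purely exponential asymptotic formula for the dimension of the enlarged space.
\end{abstract}

\section{Introduction}

In this article we compare the sizes of two spaces of power series in $q$.

Set $\omega(u):=u/(1-u)$. For $k_1\ge2$ and $k_2,\dots,k_r\ge1$, the \emph{modified $q$-multiple zeta value} ($q$MZV) of weight $\sum k_i$ is
\[
\bar\zeta_q(k_1,\dots,k_r):=\sum_{n_1>\dots>n_r>0}\ \prod_{i=1}^r\frac{q^{(k_i-1)n_i}}{(1-q^{n_i})^{k_i}}.
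\]
Let $Z_{\le d}$ be the $\mathbb{Q}$-span of $1$ and the $q$MZVs of weight at most $d$. To obtain double shuffle relations, Takeyama~\cite{T1} also allowed the factor $\omega(q^n)$ in these sums. His enlarged space $\widehat Z_{\le d}=\bar Z_q(\widehat{\mathfrak H}^0_d)$ is spanned by $1$ and the series
\[
\mathfrak z(k_1,\dots,k_r):=\sum_{n_1>\dots>n_r>0}\ \prod_{i=1}^r\omega(q^{n_i})^{k_i},\qquad k_1\ge1,\quad k_2,\dots,k_r\ge0,
\]
of weight $\sum\max(k_i,1)\le d$. Denote the unions over $d$ by $Z$ and $\widehat Z$, and set
\[
H(x):=\sum_{d\ge0}\dim(Z_{\le d}/Z_{\le d-1})\,x^d,\qquad
\widehat H(x):=\sum_{d\ge0}\dim(\widehat Z_{\le d}/\widehat Z_{\le d-1})\,x^d.
\]

In~\cite{T1} the double shuffle relations and the resummation duality in $\widehat Z$ are used to determine $H$ up to weight $7$ by computer. Okounkov~\cite{O}, and Bachmann and K\"uhn~\cite{BK}, conjectured that $H$ and $\widehat H$ are respectively equal to
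\begin{align*}
H_{\rm O}&:=\frac1{1-x^2-x^3-x^4-x^5+x^8+x^9+x^{10}+x^{11}+x^{12}},\\
H_{\rm BK}&:=\frac1{1-x-x^2-x^3+x^6+x^7+x^8+x^9}.
\end{align*}
(Okounkov uses only entries $k_i\ge2$. This gives the same filtered space, by~\cite{HMW} and Corollary~\ref{cor:graded} below.) It is observed in~\cite{BK} that passing from the first formula to the second looks like adding to a Lie algebra a generator of weight one and a relation for each Eisenstein series. To our knowledge no implication between the two conjectures has been proved.

Our main result describes the enlargement in all weights. Inequalities between power series are meant coefficientwise.

\begin{theorem}\label{thm:main}
Set $\Pi(x):=x(1-x^6)(1-x^3-x^4-x^5)$. Then $\Pi H\ge0$, and there are integers $r_n\ge0$ such that
\begin{equation}\label{eq:main}
\frac1{\widehat H}=\frac{\prod_{n\ge1}(1-x^n)^{r_n}}{H}-\Pi.
\end{equation}
In particular $\widehat H\ge H/(1-\Pi H)$.
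\end{theorem}

The polynomial $\Pi$ equals $1/H_{\rm O}-1/H_{\rm BK}$. So the last inequality is an equality if both conjectures hold, and we get the following.

\begin{corollary}\label{cor:conj}
The following hold, and they remain true modulo any power of $x$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $H=H_{\rm O}$, then $\widehat H\ge H_{\rm BK}$.
\item[$(2)$] If $\widehat H=H_{\rm BK}$, then $H\le H_{\rm O}$.
\item[$(3)$] If $H\ge H_{\rm O}$ and $\widehat H\le H_{\rm BK}$, then both conjectures are true.
\end{enumerate}
\end{corollary}

The proof also gives the shape of the asymptotics.

\begin{theorem}\label{thm:growth}
There are real numbers $c>0$ and $\alpha>\beta>1$ such that $\dim\widehat Z_{\le d}=c\,\alpha^d+O(\beta^d)$.
\end{theorem}

We prove neither conjecture, and we do not prove that all $r_n$ vanish.

We construct a graded Lie algebra $\g$ which acts on $\widehat Z\otimes\C$. A structure of this kind was predicted in~\cite{BK}, and it is established in~\cite{BB} for the formal algebra defined by the harmonic product and duality. The main step is to find free generators of the ideal generated by $\g_1$. For this we show that the centralizer of $\g_1$ is, apart from $\g_1$, the Grothendieck--Teichm\"uller Lie algebra. In the formal setting Bachmann~\cite{B} identified the corresponding centralizer with the double shuffle Lie algebra extended by one element of weight one. We use two recent theorems, the spanning theorem of Hirose, Maesaka and Watanabe and the Deligne--Drinfeld theorem. They are stated as Theorems~\ref{thm:HMW} and~\ref{thm:DD}.

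Section~\ref{sec:series} introduces a generating series of $\widehat Z$ and proves a pentagon relation for it. In Section~\ref{sec:modular} we obtain $\g$ from the modular transformation of this series. In Section~\ref{sec:dim} we compute the centralizer and the ideal, and prove the theorems.

\section{The generating series}\label{sec:series}

\subsection{Algebraic setup}

We work over $\C$, which does not change any dimension. Let $\mathfrak L$ be the completed free Lie algebra on $Y$, of weight $1$, and $p_k$ $(k\ge1)$, of weight $k$. Let $\cU$ be its completed enveloping algebra and $\cG:=\exp\mathfrak L$. The elements of weight at least $n$ form an ideal $W^n$, and $\gr$ refers to this filtration. Analytic statements are meant modulo each $W^n$.

A \emph{loop} in a pro-unipotent group is a function of $u$ which, in each finite-dimensional quotient, is polynomial in $\omega(u)$. Every loop is the image under a unique homomorphism of the universal loop
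\[
T(u):=\exp\Big(\sum_{k\ge1}p_k\,\omega(u)^k\Big)e^Y=1+\sum_{k\ge0}b_k\,\omega(u)^k.
\]
We write $w[T_1]$ for the image of $w$ under the homomorphism given by a loop $T_1$. The $b_k$ are free generators of the filtered algebra $\cU$, of weight $\max(k,1)$. Set $Y':=\log T(\infty)\equiv Y-p_1 \bmod W^2$. For $|q|<1$ define
\[
\bZ_q:=\lim_{N\to\infty}e^{-NY}T(q^N)\cdots T(q^2)T(q)\in\cG .
\]
If $k_1\ge1$, the coefficient of $b_{k_1}\cdots b_{k_r}$ in $\bZ_q$ is $\mathfrak z(k_1,\dots,k_r)$. The coefficient of $b_0$ is zero. Since $\bZ_q$ is group-like, its coefficients satisfy the harmonic product formula. Hence the coefficient of any word of weight $d$ lies in $\widehat Z_{\le d}$.

Let $\cC\subset\cU$ be the closed linear span of all $\bZ_q$. It contains $\bZ_0=1$, and its continuous dual is the filtered space $\widehat Z\otimes\C$. Thus $C:=\gr\cC$ is a subcoalgebra of $\gr\cU$ with Hilbert series $\widehat H$.

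Modulo the two-sided ideal $(Y')$ we have $T(u)=1+\sum_{k\ge1}c_ku^{k-1}/(1-u)^k$, with free generators $c_k$ of weight $k$ and $c_1=b_0$. So the image of $\bZ_q$ in the coalgebra
\[
\cU':=\cU/\big((Y')+Y\cU\big)
\]
is the generating series of the $q$MZVs. If $\cC'$ denotes the image of $\cC$ in $\cU'$, then $C':=\gr\cC'$ has Hilbert series $H$.

We shall use the resummation duality of~\cite{T1},
\begin{equation}\label{eq:duality}
\mathfrak z(k_1+1,\{0\}^{l_1},\dots,k_r+1,\{0\}^{l_r})=\mathfrak z(l_r+1,\{0\}^{k_r},\dots,l_1+1,\{0\}^{k_1}),
\end{equation}
and the following result.

\begin{theorem}[\cite{HMW}]\label{thm:HMW}
The space $\widehat Z$ is spanned by $1$ and the $\mathfrak z(k_1,\dots,k_r)$ with all $k_i\ge1$. The space $Z$ is spanned by $1$ and the $\bar\zeta_q(k_1,\dots,k_r)$ with all $k_i\ge2$.
\end{theorem}

\subsection{Pentagon relation}\label{sec:pentagon}

We derive a relation by moving the pole of one factor of a loop. This is the mechanism of the confluence relations; see~\cite{H1} for their $q$-analogue and~\cite{F2} for their connection with the classical pentagon equation.

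Adjoin free generators $p_k'$ of weight $k$. Set $T_1:=T$ and $T_2(u):=\exp(\sum p_k'\omega(u)^k)$. The functions $\omega_0=\omega(v)$, $\omega_1=\omega(u)$ and $\omega_2=\omega(vu)$ satisfy
\[
\omega_1\omega_2=\omega_0\omega_1-(1+\omega_0)\omega_2 .
\]
So a polynomial in them is uniquely a $\C[\omega_0]$-combination of $1$, $\omega_1^k$ and $\omega_2^k$ $(k\ge1)$, and this reduction does not increase the total degree. By induction on the weight there is a unique automorphism $\mathcal R(v)$ of the enlarged Lie algebra which fixes $Y$ and satisfies
\begin{equation}\label{eq:YB}
T_2(vu)\,T_1(u)=\mathcal R(v)\big(T_1(u)\,T_2(vu)\big).
\end{equation}
It is the identity on $\gr$, and its part which raises the weight by $n$ has degree at most $n$ in $\omega_0$. Putting $\omega_0=\omega_2=0$ shows that $\mathcal R(0)$ fixes each $p_k$.

The operators $\sR(v)w:=\mathcal R(v)(w)\,T_2(v)$ on the enveloping algebra form a loop in $v$. Write $\sR(v)^{-1}=\exp(\sum_{k\ge1}Q_k\omega_0^k)e^{Q_0}$. Then $Q_k$ raises the weight by at least $\max(k,1)$. Let $\bar Q_k$ be its part of exactly this degree. In~\eqref{eq:YB}, the terms whose degree in the $\omega_i$ equals their weight do not contain $Y$. Hence, for $k\ge1$, the operator $\bar Q_k$ preserves the subalgebra generated by the $p_j$ and $p_j'$. The terms of weight two in~\eqref{eq:YB} show that $\bar Q_1w=-\rho(w)-wp_1'$, where $\rho$ and $\bar Q_0$ are derivations with
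\begin{equation}\label{eq:Q}
\bar Q_0:(Y,p_1,p_1')\mapsto(0,\,0,\,[Y-p_1,p_1']),\qquad
\rho:(Y,p_1,p_1')\mapsto(0,\,[p_1',p_1],\,[p_1,p_1']).
\end{equation}

\begin{proposition}\label{prop:pentagon}
For any $\phi\in\cC\cap\cG$, the operator $\phi[\sR^{-1}]$ sends $\phi[T_1T_2]$ to $\phi[T_1]$.
\end{proposition}

\begin{proof}
The assertion is polynomial in $\phi$, and polynomial functions on $\cG$ are restrictions of linear forms on $\cU$. So it suffices to treat $\phi=\bZ_q$. Set
\[
F(v):=\lim_{N\to\infty}e^{-NY}\,T_1(q^N)T_2(vq^N)\cdots T_1(q)T_2(vq).
\]
Apply~\eqref{eq:YB} to each pair $T_2(vq^{n+1})T_1(q^n)$. This gives $F(v)=\sR(qv)F(qv)$, and hence
\[
\sR(0)^N\,\sR(q^N)^{-1}\cdots\sR(q)^{-1}F(1)=\sR(0)^NF(q^N).
\]
The unipotent operator $\sR(0)$ fixes $F(0)=\bZ_q[T_1]$, and $F(q^N)-F(0)=O(q^N)$. Now let $N\to\infty$.
\end{proof}

\section{Modular transformation}\label{sec:modular}

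\subsection{A difference equation}

From now on we write $T(z)$ for the value of a loop at $u=e^{2\pi iz}$. Let $\C':=\C\setminus(-\infty,0]$. For $\tau\in\C'$ choose $\nu$ with $\operatorname{Im}\nu>0$ and $\operatorname{Im}(\nu/\tau)>0$. The real linear form $\ell(z):=\operatorname{Im}(\nu\bar z)$ is positive at $1$ and $\tau$. The \emph{strip} $(a,b)$ is the set $\ell(a)<\ell(z)<\ell(b)$, and its upper end lies in the direction $\nu$. A holomorphic function on a strip is \emph{tame} if at each end it is a polynomial plus an exponentially small term, uniformly on closed substrips.

The function $K$ below is a non-commutative minimal solution in the sense of Ruijsenaars~\cite{R}. Related integrals occur in Takeyama's deformed multiple zeta values~\cite{T2} and in Goncharov's quantum polylogarithms~\cite{G}.

\begin{lemma}\label{lem:K}
There is a unique tame $\cG$-valued function $K$ on $(-\tau,1)$ such that $K(z)=T(z)K(z-\tau)$, and $K(z)e^{-zY/\tau}\to1$ at the upper end. It is meromorphic on $\C$, independent of $\nu$, and holomorphic in $\tau\in\C'$.
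\end{lemma}

\begin{proof}
By induction on the weight we have to solve $f(z)-f(z-\tau)=h(z)$, where $h$ is a tame scalar function on $(0,1)$. If $h$ decays at both ends, take
\[
f(z)=\frac1{2i\tau}\int h(s)\cot\frac{\pi(s-z)}{\tau}\,ds
\]
along an upward line in $(0,1)$ which separates $z$ from $z+\tau$. In general apply this to a high derivative of $h$, integrate back, and correct by a polynomial. A tame $\tau$-periodic function is constant, so $K$ is unique up to a constant right factor. Its polynomial part at the upper end solves the equation with $T$ replaced by $e^Y$. That part is therefore $e^{zY/\tau}$ times a constant, and we normalize the constant to be $1$. For fixed $\nu$ the construction is holomorphic in $\tau$.

The equation continues $K$ to $\C$, with poles only at $1+m+n\tau$ and $-\tau-m-n\tau$ $(m,n\ge0)$. These points avoid the strip for any other choice of $\nu$. A distant point $z$ of that strip is joined to the original strip by $O(|z|)$ steps of size $\tau$, along which $T$ is exponentially close to $e^Y$ or to $e^{Y'}$. Hence $K$ has the same asymptotics in both strips.
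\end{proof}

Define $T^\vee$ by
\begin{equation}\label{eq:Tvee}
T^\vee(z/\tau):=K(z)^{-1}K(z+1)=K(z)^{-1}\,T(z)\,K(z+1-\tau).
\end{equation}
This function of $z$ is $\tau$-periodic and has poles only in $\tau\mathbb Z$. It tends to $e^{Y/\tau}$ at the upper end and to a conjugate of $e^{Y'/\tau}$ at the lower end. So $T^\vee$ is a loop. Give $z$ weight $1$ and expand at $z=0$. Both factors $K$ on the right of~\eqref{eq:Tvee} are $1$ modulo positive weight. Therefore the substitution $w\mapsto w[T^\vee]$ is filtered, and it acts on $\gr_n$ by $\tau^{-n}$.

Let $\partial$ be the derivation of $\mathfrak L$ with $\partial T(z)=dT/dz$. Explicitly, $\partial Y=0$ and $\partial p_k=2\pi i(kp_k+(k-1)p_{k-1})$. The function $K^{-1}(dK/dz-\partial K)$ is tame and $\tau$-periodic, so
\begin{equation}\label{eq:dK}
dK/dz=\partial K+KY/\tau .
\end{equation}

Consider quadruples $g=(\lambda,c,\alpha,k)$. Here $\lambda\in\C^\times$, $c\in\C$, $k\in\cG[[z]]$, and $\alpha$ is a filtered automorphism of $\mathfrak L$ acting on $\gr_n$ by $\lambda^n$. They form a pro-algebraic group under
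\[
g_1g_2=\big(\lambda_1\lambda_2,\ c_1+\lambda_1^2c_2,\ \alpha_1\alpha_2,\ \alpha_1(k_2)(\lambda_1z)\,k_1(z)\big).
\]
The conditions
\begin{gather}
\alpha(Y)=\lambda Y,\qquad \alpha(Y')\text{ is conjugate to }\lambda Y',\label{eq:A1}\\
\lambda\,\alpha\partial=(\partial+c\ad Y)\alpha,\qquad dk/dz=\partial k+cYk,\label{eq:A2}\\
\alpha(T)(\lambda z)\in k(z)\,T(z)\,\cG[[z]]\label{eq:A3}
\end{gather}
are closed and are preserved by products, so they define a subgroup $\mathbb A$. It acts on $\cU$ by $g\cdot w:=\alpha(w)k(0)$. The action is faithful by~\eqref{eq:A2}. By~\eqref{eq:A1} it descends to $\cU/(Y)$, to $\cU'$ and to $\cU/(Y,Y')$. From~\eqref{eq:Tvee} and~\eqref{eq:dK} we see that
\[
\sM(\tau):=\big(1/\tau,\ -1/\tau,\ w\mapsto w[T^\vee],\ K^{-1}\big)\in\mathbb A .
\]

\begin{proposition}\label{prop:M}\
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\sM(\tau)=\sM(\tau+1)\,\sM\big(\tfrac{\tau}{\tau+1}\big)$ for $\tau\in\C'$.
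\item[$(2)$] $\bZ_q=\sM(\tau)\cdot\bZ_{q'}$ for $\operatorname{Im}\tau>0$, where $q=e^{2\pi i\tau}$ and $q'=e^{-2\pi i/\tau}$.
\item[$(3)$] $\big(\sM(\tau)\sM(-1/\tau)\big)^2=1$ for $\tau\notin\mathbb R$.
\item[$(4)$] $\sM(\tau)^{\pm1}$ and $\sM(1/\tau)^{\pm1}$ grow at most polynomially for $\operatorname{Re}\tau\ge0$, $|\tau|\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $K_1$ be the solution for $T$ and $\tau+1$, and set $V(z):=K_1(z)^{-1}K_1(z+1)$. Apply Lemma~\ref{lem:K} in the variable $z/(\tau+1)$ to get $K_2$ on $(-\tau,\tau+1)$ with $K_2(z)=V(z)K_2(z-\tau)$. Since $V$ has period $\tau+1$,
\[
K_1(z)K_2(z)=T(z)K_1(z-\tau-1)V(z)K_2(z-\tau)=T(z)\,(K_1K_2)(z-\tau).
\]
The asymptotics at the upper end agree, so $K=K_1K_2$. Moreover $K(z)^{-1}K(z+1)=K_2(z)^{-1}K_2(z+\tau+1)$. These two equalities give (1).

(2) For $\tau\notin\mathbb R$ the equation $\Gamma(z-\tau)=e^{-Y}\Gamma(z)T(z)$ has a unique solution $\Gamma_\tau$ which is a power series in $e^{2\pi iz}$ with constant term $1$. It is
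\[
\Gamma_\tau(z)=\begin{cases}\lim\limits_{N\to\infty} e^{-NY}T(z+N\tau)\cdots T(z+\tau),&\operatorname{Im}\tau>0,\\[1mm]
e^Y\,\Gamma_{-\tau}(z)[T^{-1}]\;T(z)^{-1},&\operatorname{Im}\tau<0.\end{cases}
\]
The function $\Gamma^\vee(z):=e^{-zY/\tau}\Gamma_\tau(z)K(z)$ is $\tau$-periodic and tends to $1$ at the upper end. It satisfies $\Gamma^\vee(z+1)=e^{-Y/\tau}\Gamma^\vee(z)T^\vee(z/\tau)$. By uniqueness,
\begin{equation}\label{eq:Gamma}
\Gamma_\tau(z)K(z)=e^{zY/\tau}\,\Gamma_{-1/\tau}(z/\tau)[T^\vee].
\end{equation}
Put $z=0$ to get (2).

(3) Set $\Theta_\tau:=\Gamma_\tau T$ if $\operatorname{Im}\tau>0$, and $\Theta_\tau:=\Gamma_\tau$ if $\operatorname{Im}\tau<0$. By~\eqref{eq:Tvee} and~\eqref{eq:Gamma},
\begin{equation}\label{eq:Theta}
\Theta_\tau(z)\,\cG[[z]]=e^{zY/\tau}\,\Theta_{-1/\tau}(z/\tau)[T^\vee]\,\cG[[z]].
\end{equation}
Multiply a loop by $e^f$, where $f$ is a central polynomial in $\omega$ without constant term. Then $\Theta_\tau$ is multiplied by $e^{\pm f}$ and by a central factor which is regular at $z=0$. So, by induction on the weight, a loop is determined by its value at $u=0$ together with the coset $\Theta_\tau\cG[[z]]$.

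The element in (3) has the form $(1,0,\alpha,k)$. Applying~\eqref{eq:Theta} and~\eqref{eq:Gamma} four times gives $\alpha(\Theta_\tau)\cG[[z]]=\Theta_\tau\cG[[z]]$ and $\Gamma_\tau=\alpha(\Gamma_\tau)k$. Hence $\alpha=1$, and then $k=1$.

(4) The same induction expresses the coefficients of $T^\vee$ and $K(0)$ as polynomials in $\tau^{\pm1}$ and in the Laurent coefficients of $\Gamma_\tau$ and $\Gamma_{-1/\tau}$ at $z=0$. These Laurent coefficients are values of series in $\widehat Z\otimes\C$, and such a series is bounded by a power of $1/(1-|q|)$. This proves (4) for $0\le\operatorname{Re}\tau\le2$. For larger $\operatorname{Re}\tau$ use (1) in the forms
\begin{equation}\label{eq:rec}
\sM(\tau+1)=\sM(\tau)\,\sM\big(\tfrac\tau{\tau+1}\big)^{-1},\qquad
\sM\big(\tfrac1{\tau+1}\big)^{-1}=\sM\big(\tfrac1\tau\big)^{-1}\,\sM\big(\tfrac{\tau+1}\tau\big).
\end{equation}
The last factors are bounded triangular matrices whose diagonal entries have modulus at most $1$. A product of $N$ of them is bounded by a power of $N$. The determinants are powers of $\tau$, so the inverses are polynomially bounded too.
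\end{proof}

\subsection{The Lie algebra}

Let $\mathbb G\subset\mathbb A$ be the Zariski closure of the group generated by all $\sM(\tau)$. The character $\lambda$ maps it onto $\C^\times$ with pro-unipotent kernel $G$. Choose a Levi section $\sh:\C^\times\to\mathbb G$. The eigenspaces of $\sh$ split the filtration of $\cU$. They also give $\operatorname{Lie}G=\prod_{n\ge1}\g_n$. The graded Lie algebra $\g:=\bigoplus\g_n$ acts faithfully on $\gr\cU$ by coderivations. Let
\[
M(x):=\frac1{(1-x^4)(1-x^6)}
\]
be the Hilbert series of the ring of modular forms for $\mathrm{SL}_2(\mathbb Z)$.

\begin{proposition}\label{prop:stable}
The group $\mathbb G$ preserves $\cC$. Both $C/\g C$ and $C'/\g C'$ have Hilbert series $M$.
\end{proposition}

\begin{proof}
Let $w$ be a continuous linear form on $\cU$ such that $w(\bZ_q)$ is a modular form of weight $k$, possibly zero. Fix $q_0=e^{2\pi i\tau_0}$. By Proposition~\ref{prop:M}~(2) the function
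\[
w\big(\sM(\tau)^{-1}\cdot\bZ_{q_0}\big)-\tau^k\,w(\bZ_{q_0})
\]
vanishes on $\tau_0+\mathbb Z$. It grows polynomially on a right half-plane, so it is zero by Carlson's theorem. The case $w(\bZ_q)=0$ shows that $\cC$ is stable. In general we get $w\circ g=\lambda^kw$ on $\cC$ for all $g\in\mathbb G$. Conversely, if $w$ has this property, then $w(\bZ_q)$ is modular of weight $k$ by Proposition~\ref{prop:M}~(2). Finally every modular form lies in $Z\otimes\C$, since $Z$ is a ring which contains the Eisenstein series of weights $4$ and $6$.
\end{proof}

\begin{corollary}\label{cor:graded}
Theorem~\ref{thm:HMW} holds for $\widehat Z_{\le d}$ and $Z_{\le d}$, with spanning series of weight at most $d$. An element of $C$ is zero if it vanishes modulo $(Y)$, or if it vanishes modulo the leading terms of $b_2,b_3,\dots$.
\end{corollary}

\begin{proof}
The maps $\cC\to\cU/(Y)$ and $\cC'\to\cU/(Y,Y')$ are injective by Theorem~\ref{thm:HMW}. They commute with $\sh$, so they remain injective on $\gr$. For the last claim, note that~\eqref{eq:duality} preserves the weight and turns positive indices into indices with entries $0$ and $1$.
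\end{proof}

On $\gr\cU$ we rescale $z$ by $-2\pi i$. The leading terms of $T$ and $\partial$ then become
\[
A(z):=\exp\Big(\sum_{k\ge1}p_kz^{-k}\Big),\qquad \partial Y=0,\quad\partial p_k=-(k-1)p_{k-1}.
\]

\begin{lemma}\label{lem:form}
An element $g\in\g_n$ acts on $\gr\cU$ by $w\mapsto D_gw+w\psi_g$. Here $\psi_g\in C$ is a Lie polynomial of weight $n$, and $D_g$ is a derivation of $\gr\mathfrak L$ such that
\begin{gather}
D_gY=0,\qquad D_g(Y-p_1)\in[\gr\mathfrak L,\,Y-p_1],\label{eq:D1}\\
A^{-1}D_gA=\text{the polar part of }A^{-1}\big(e^{z\partial}\psi_g+czY\big)A.\label{eq:D2}
\end{gather}
The constant $c$ is zero unless $n=2$. The map $g\mapsto\psi_g \bmod (Y)$ is injective.
\end{lemma}

\begin{proof}
Differentiate~\eqref{eq:A1}--\eqref{eq:A3} and take the terms of lowest weight, giving $z$ weight $1$. We have $\psi_g=g\cdot1\in C$. Also $c$ is a character of $G$ on which $\sh$ acts by $\lambda^2$, so it is supported in weight $2$.

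Suppose that $\psi_g\in(Y)$. Then $\psi_g=0$ by Corollary~\ref{cor:graded}. If $c=0$, then $g=0$ by~\eqref{eq:D2}. Suppose $c\ne0$. Since $p_1\in C$, the element
\[
g\cdot p_1=c\big([Y,p_2]+\tfrac12[[Y,p_1],p_1]\big)
\]
lies in $C\cap(Y)$ and is non-zero. This contradicts Corollary~\ref{cor:graded}.
\end{proof}

\subsection{The limit $\tau\to\infty$}

Let $\s\subset\g$ be the centralizer of $\g_1$. The method of this subsection comes from the study of the scalar three-term equation by Lewis and Zagier~\cite{LZ}.

\begin{proposition}\label{prop:stokes}\
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\g_1=\C\sigma$, where $\psi_\sigma=p_1$.
\item[$(2)$] For each odd $k\ge3$ there is $g\in\s_k$ such that the coefficient of $p_k$ in $\psi_g$ is non-zero.
\item[$(3)$] $\g$ is generated by $\s$ and $\g_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sM(\tau)=m_+(\tau)\sh(1/\tau)$ and $\sM(1/\tau)^{-1}=m_-(\tau)\sh(1/\tau)$ with $m_\pm(\tau)\in G$. Let $\theta\in\g_1$ be the component of $-\log\sM(1)$. Conjugation by $\sh(1/\tau)$ multiplies $\g_n$ by $\tau^{-n}$, so~\eqref{eq:rec} gives
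\[
m_\pm(\tau+1)=m_\pm(\tau)\exp\big(\pm\theta/\tau+O(\tau^{-2})\big).
\]
Thus $n_\pm(\tau):=m_\pm(\tau)\tau^{\mp\theta}$ satisfies $n_\pm(\tau+1)=n_\pm(\tau)(1+O(|\tau|^{-3/2}))$. The limit $S_\pm$ of $n_\pm(\tau+N)$ as $N\to\infty$ is entire and periodic in $\tau$. It has polynomial growth by Proposition~\ref{prop:M}~(4), so it is constant. It follows that $n_\pm(\tau)\to S_\pm$ as $\tau\to\infty$ in $\operatorname{Re}\tau\ge0$. Set $S:=S_-^{-1}S_+$.

For $k\ge1$ let $\pi_k:\mathfrak L\to\C$ be the homomorphism given by the additive loop $(u\,d/du)^{k-1}\omega(u)$. Its polar part is a multiple of $z^{-k}$. So~\eqref{eq:A1} and~\eqref{eq:A3} give $\pi_k\alpha=\lambda^k\pi_k$. Hence $\chi_k(g):=\pi_k(\log(g\cdot1))$ satisfies
\[
\chi_k(g_1g_2)=\chi_k(g_1)+\lambda_1^k\chi_k(g_2).
\]
On $\g$ it is supported in weight $k$, where it is $(k-1)!$ times the coefficient of $p_k$ in $\psi_g$. Also $\chi_k(\sh(\lambda))$ is a constant multiple of $1-\lambda^k$. Set $E_k(\tau):=\pi_k(\log\bZ_q)=\sum_{m,n\ge1}n^{k-1}q^{mn}$. For odd $k$ and $\tau=iy$ with $y\to+\infty$, Proposition~\ref{prop:M}~(2) gives
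\[
\chi_k(m_+(\tau))-\chi_k(m_-(-\tau))=-2\tau^{-k}E_k(-1/\tau)+o(1).
\]
For $k=1$ the right side is unbounded. So $\theta\ne0$, and (1) follows because $C_1=\C p_1$. For $k\ge3$ we have $E_k(i/y)\sim(k-1)!\,\zeta(k)(y/2\pi)^k$, and therefore $\chi_k(S)\ne0$.

Set $\iota:=\sh(-1)$ and $B:=e^{\pi i\theta}$. As $\tau\to\pm i\infty$ along the imaginary axis,
\[
\sM(\tau)\sM(-1/\tau)=m_+(\tau)\,\iota\,m_-(-\tau)^{-1}\longrightarrow S_+B^{\pm1}\iota S_-^{-1}.
\]
By Proposition~\ref{prop:M}~(3), both $B\iota S$ and $B^{-1}\iota S$ are involutions. Hence $B\iota SB=(\iota S)^{-1}=B^{-1}\iota SB^{-1}$, so $\iota S$ conjugates $\theta$ to $-\theta$. The same is true of $\iota$. Therefore all components of $\log S$ lie in $\s$, and (2) follows.

To prove (3), let $k\ge3$ and let $\chi$ be an additive character of $G$ of weight $k$ which kills $\s_k$. We must show $\chi=0$. Set $\kappa:=\chi(S_+)=\chi(S_-)$ and
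\[
f(\tau):=\chi(m_+(\tau))-\kappa(1-\tau^{-k}),\qquad F(a,b):=a^{-k}f(b/a)\quad(a,b>0).
\]
By~\eqref{eq:rec} the increments of $\chi(m_\pm(\tau))$ are $O(\tau^{-k})$. Also $\chi(m_-(\tau))=-\tau^{-k}\chi(m_+(1/\tau))$. So $f(\tau)$ and $\tau^{-k}f(1/\tau)$ are $O(\tau^{1-k})$ as $\tau\to+\infty$, and
\[
|F(a,b)|\le \mathrm{const}\cdot(a+b)^{2-k}/(ab).
\]
Proposition~\ref{prop:M}~(1) says that $F(a,b)=F(a,a+b)+F(a+b,b)$. The function $1/(ab)$ satisfies the same equation. Iterating it $N$ times gives $F(a,b)=O(N^{2-k})$, so $f=0$. Thus every $\sM(\tau)$ lies in the closed subgroup $\{m\,\sh(\lambda):\chi(m)=\kappa(1-\lambda^k)\}$. This subgroup is then all of $\mathbb G$, and $\chi=0$.
\end{proof}

By~\eqref{eq:D2} we have $D_\sigma p_k=[p_1,p_k]$. Hence
\begin{equation}\label{eq:sigma}
\sigma\cdot w=p_1w+Ew,
\end{equation}
where $E$ is the derivation with $Ep_k=0$ and $EY=[Y,p_1]$.

\section{The dimension of the enlarged space}\label{sec:dim}

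\subsection{The centralizer}

Let $\mathfrak p_5$ be the Lie algebra with generators $t_{ij}=t_{ji}$ $(1\le i\ne j\le5)$ and relations $\sum_{j}t_{ij}=0$ and $[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$. The Grothendieck--Teichm\"uller Lie algebra $\grt$ is spanned by the homogeneous Lie polynomials $\Phi(a,b)$ of degree at least $3$ with
\begin{equation}\label{eq:grt}
\Phi(a,b)+\Phi(b,a)=0,\qquad\sum_{i\in\mathbb Z/5}\Phi(t_{i,i+1},t_{i+1,i+2})=0.
\end{equation}
See~\cite{I}; the hexagon equation follows from these by~\cite{F1}. Up to sign, the bracket is the commutator of the derivations $a\mapsto0$, $b\mapsto[\Phi,b]$.

\begin{theorem}[\cite{Br,OAI}; see also \cite{H2,W}]\label{thm:DD}
For each odd $k\ge3$ take an element of $\grt$ of degree $k$ in which $ba^{k-1}$ has non-zero coefficient. These elements generate $\grt$ freely.
\end{theorem}

The next lemma is the counterpart in our setting of a result of Bachmann~\cite{B}.

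\begin{lemma}\label{lem:pure}
We have $\s_2=0$. If $g\in\s_n$ with $n\ge3$, then $\psi_g=\psi^\circ(p_1,p_2,\dots)+\varphi(Y,p_1)$ for some Lie polynomials $\psi^\circ$ and $\varphi$. Moreover $D_gp_1=[\varphi,p_1]$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_g$. By~\eqref{eq:D2} and~\eqref{eq:sigma}, the condition $[g,\sigma]\cdot1=0$ reads
\begin{equation}\label{eq:comm}
E\psi=D_gp_1=\Res_{z=0}A^{-1}\big(e^{z\partial}\psi+czY\big)A .
\end{equation}
If $n=2$, then $\psi\equiv\kappa p_2 \bmod (Y)$ for some $\kappa$. Equation~\eqref{eq:comm} gives $2\kappa[p_2,p_1]=0$, so $g=0$ by Lemma~\ref{lem:form}.

Let $n\ge3$, so that $c=0$. The equality of the outer terms of~\eqref{eq:comm} is linear in $\psi$ and homogeneous in $Y$. It holds for every polynomial in $Y$ and $p_1$. Take the part of $\psi$ of some degree $d\ge1$ in $Y$, and remove its monomials in $Y$ and $p_1$ alone. Suppose that the rest is non-zero, and let $\eta$ be its part with the fewest letters. Then
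\[
E\eta=\sum_{j\ge0}\big[\partial^j\eta/j!,\ p_{j+1}\big].
\]
Let $\bar\eta$ be the sum of the monomials of $\eta$ which end in $Y$. It is non-zero because $\eta$ is a Lie polynomial involving $Y$. Its monomials have the form $w_1Yw_2Y\cdots w_dY$, where the $w_i$ are words in the $p_k$. Modulo words which do not end in $Y$ we have
\begin{equation}\label{eq:eta}
E\bar\eta=-\sum_{j\ge0}p_{j+1}\,\partial^j\bar\eta/j!,
\end{equation}
and $E$ is the sum of the operations $w_1\mapsto-w_1p_1$ and $w_i\mapsto[p_1,w_i]$ $(2\le i\le d)$.

Let $e_i$ be the weight of $w_i$ minus its length. Choose a tuple $(e_2,\dots,e_d)$ which occurs in $\bar\eta$ and has the largest sum. In the corresponding component of~\eqref{eq:eta}, the derivation $\partial$ acts on $w_1$ only. Suppose $e_i>0$ for some $i\ge2$, and look at the terms with the longest $w_i$. Only the operation $w_i\mapsto[p_1,w_i]$ lengthens $w_i$, and it is injective when $e_i>0$. This is a contradiction. So $w_2,\dots,w_d$ are powers of $p_1$ throughout $\bar\eta$.

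Fix these powers. Encode the coefficient of $Yw_2\cdots Y$ as a polynomial $f(x_1,\dots,x_r)$, by sending $p_{k_1}\cdots p_{k_r}$ to $\prod x_i^{k_i-1}$. Then~\eqref{eq:eta} becomes
\[
f(x_1,\dots,x_r)=f(x_2-x_1,\dots,x_{r+1}-x_1).
\]
If $x_i$ were the last variable occurring in $f$, the right side would involve $x_{i+1}$. So $f$ is constant, and $\bar\eta$ involves only $Y$ and $p_1$. This contradicts the choice of $\eta$. Hence $\psi$ has the stated form, and $D_gp_1=E\varphi=[\varphi,p_1]$.
\end{proof}

\begin{proposition}\label{prop:centralizer}
The Lie algebra $\s_{\ge3}$ is isomorphic to $\grt$.
\end{proposition}

\begin{proof}
Let $g\in\s_n$ with $n\ge3$, and set $\Phi(a,b):=\varphi(a,-b)$. First we show that $\Phi\in\grt$. Apply Proposition~\ref{prop:pentagon} to $\phi=e^{tg}\cdot1$, differentiate at $t=0$, and take the terms of weight $n$. By Section~\ref{sec:pentagon} the contribution of $\psi^\circ$ does not contain $Y$. Hence
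\begin{equation}\label{eq:lin}
\varphi(\bar Q_0,\bar Q_1)\cdot1+\varphi(Y,p_1+p_1')-\varphi(Y,p_1)
\end{equation}
does not contain $Y$. By~\eqref{eq:Q} it is therefore a Lie polynomial in $p_1$ and $p_1'$.

The elements $t_{12},t_{23},t_{24}$ freely generate an ideal of $\mathfrak p_5$. Identify $Y=t_{12}$, $p_1=-t_{23}$ and $p_1'=-t_{24}$. Then~\eqref{eq:Q} says that
\[
\bar Q_0w=t_{45}w-wt_{45},\qquad-\bar Q_1w=t_{34}w-w(t_{24}+t_{34}).
\]
So~\eqref{eq:lin} equals
\[
\Phi(t_{45},t_{34})-\Phi(t_{45},t_{24}+t_{34})+\Phi(t_{12},t_{23}+t_{24})-\Phi(t_{12},t_{23}).
\]
We have $t_{23}+t_{24}+t_{34}=t_{51}$. A summand which commutes with both arguments can be dropped from an argument of a Lie polynomial of degree $n$. Therefore
\[
\Phi(t_{45},t_{34})-\Phi(t_{45},t_{51})+\Phi(t_{12},t_{51})-\Phi(t_{12},t_{23})=\Psi(t_{23},t_{34})
\]
for some Lie polynomial $\Psi$. Set all $t_{1j}$ to zero. The quotient is free on $t_{23}=t_{45}$ and $t_{34}$, and we get $\Psi(a,b)=\Phi(a,b)$. Set instead all $t_{5j}$ to zero. Then $t_{12}=t_{34}$, and we get $\Psi(a,b)=-\Phi(b,a)$. This proves~\eqref{eq:grt}.

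By Lemma~\ref{lem:pure}, $D_g$ restricts to the derivation attached to $\Phi$. So the map $g\mapsto\Phi$ respects the brackets up to sign. By~\eqref{eq:duality} we have $\mathfrak z(n)=\mathfrak z(1,\{0\}^{n-1})$. Hence the coefficient of $p_n$ in $\psi^\circ$ equals the coefficient of $p_1Y^{n-1}$ in $\varphi$. Surjectivity now follows from Proposition~\ref{prop:stokes}~(2) and Theorem~\ref{thm:DD}.

Suppose that $\varphi=0$. Then $\psi_g=\psi^\circ$ has no term $p_n$, so it is a sum of brackets. Modulo the leading terms of $b_2,b_3,\dots$ we have $A=1+p_1/z$, and the $p_k$ commute. So $\psi_g$ vanishes there, and $g=0$ by Corollary~\ref{cor:graded} and Lemma~\ref{lem:form}.
\end{proof}

\subsection{The ideal generated in weight one}

For a positively graded vector space $V$, set $P(V):=\prod_n(1-x^n)^{-\dim V_n}$. We use two standard facts. Let a positively graded Lie algebra $\mathfrak a$ act by coderivations on a connected graded cocommutative coalgebra $B$, and let $\mathfrak b$ be the annihilator of $1$.
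\begin{enumerate}\itemsep=0pt
\item[(a)] The map $U(\mathfrak a)/U(\mathfrak a)\mathfrak b\to B$ is injective. Indeed its source is the symmetric coalgebra on $\mathfrak a/\mathfrak b$, and it is a coalgebra map which is injective on primitive elements.
\item[(b)] If $\mathfrak b=0$, then $B$ is a free $U(\mathfrak a)$-module \cite[Theorem~4.4]{MM}.
\end{enumerate}

Let $\n\subset\g$ be the ideal generated by $\sigma$.

\begin{proposition}\label{prop:ideal}
The Lie algebra $\n$ is free, and $\n\cap\s=\C\sigma$. The space $\n/[\n,\n]$ has Hilbert series $xP(\g/(\n+\s))$.
\end{proposition}

\begin{proof}
We work modulo $Y$. Let $L$ be the free Lie algebra on the $p_k$ and $U$ its enveloping algebra. By~\eqref{eq:sigma}, $\sigma$ acts on $U$ as left multiplication by $p_1$. The commutator of $g\in\g$ with left multiplication by $l\in L$ is left multiplication by $D_gl$. So by Lemma~\ref{lem:form} we may identify $\n$ with the Lie subalgebra of $L$ spanned by all $D_{g_1}\cdots D_{g_m}p_1$, and then $[g,l]=D_gl$. Thus $\n$ is free by the Shirshov--Witt theorem. Since the centralizer of $p_1$ in $L$ is $\C p_1$, we have $\n\cap\s=\C\sigma$.

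By~\eqref{eq:D1} we have $D_gp_1=[u_g,p_1]$ for some $u_g\in L$. This element is unique in weight at least $2$, and we set $u_\sigma=p_1$. By uniqueness,
\[
g\diamond w:=D_gw+wu_g
\]
is an action of $\g$ on $U$ by coderivations. It descends to the coalgebra $U/\n U$. We have $u_l=l$ for $l\in\n$, and $L\cap\n U=\n$ by the Poincar\'e--Birkhoff--Witt theorem. If $u_g\in\n$, then $g-u_g$ commutes with $\sigma$. So the annihilator of $1\in U/\n U$ is exactly $\n+\s$.

Define the Fox derivatives $d_k$ by $l=\sum_k(d_kl)\,p_k$. We claim that, for $l\in\n$ and $g\in\g$,
\begin{equation}\label{eq:fox}
d_kl\equiv0\quad(k\ge2),\qquad d_1(D_gl)\equiv g\diamond d_1l\pmod{\n U}.
\end{equation}
The first congruence holds for $l=p_1$. Suppose that it holds for $l$. Then $(d_1l)p_1\equiv l\equiv0$. Since $d_k[u_g,p_1]=\delta_{k1}u_g-p_1d_ku_g$, we get
\[
d_k(D_gl)=D_g(d_kl)+\sum_j(d_jl)\,d_k(D_gp_j)\equiv D_g(d_kl)+\delta_{k1}(d_1l)\,u_g .
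\]
This gives the second congruence for $l$ and the first one for $D_gl$. So~\eqref{eq:fox} follows by induction.

Now consider the maps
\[
U(\g)/U(\g)(\n+\s)\longrightarrow\n/[\n,\n]\xrightarrow{\ d_1\ }U/\n U .
\]
The first sends $1$ to $p_1$, raises the weight by one, and is surjective. By~\eqref{eq:fox} the composite is $a\mapsto a\diamond1$, which is injective by~(a). Hence the first map is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:form}, no non-zero element of $\g$ kills $1\in C$. So (b) and Proposition~\ref{prop:stable} give
\begin{equation}\label{eq:Hhat}
\widehat H=M\,P(\g).
\end{equation}

Let $\mathfrak k$ be the kernel of the action of $\g$ on $\gr\cU'$. Setting $Y=p_1$ identifies $\gr\cU'$ with $U/p_1U$. By~\eqref{eq:sigma} we have $\sigma\in\mathfrak k$, so $\n\subset\mathfrak k$.

We claim that $\mathfrak k$ is the annihilator of $1$. Let $g\in\g_n$ with $n\ge2$ kill $1$. The Lie polynomial $\psi_g|_{Y=p_1}$ lies in $p_1U$, so it is zero. If $n=2$, then $\psi_g$ has no term $p_2$, and $g=0$ by Lemma~\ref{lem:form}. If $n\ge3$, then~\eqref{eq:D2} shows that $D_g$ vanishes for $Y=p_1$, because $\partial(Y-p_1)=0$. This proves the claim. As before we obtain
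\begin{equation}\label{eq:H}
H=M\,P(\g/\mathfrak k).
\end{equation}
For $g\in\s_{\ge3}$, Lemma~\ref{lem:pure} gives $\psi_g|_{Y=p_1}=\psi_g|_{Y=0}$. Hence $\s_{\ge3}\cap\mathfrak k=0$.

Proposition~\ref{prop:centralizer} and Theorem~\ref{thm:DD} give $1/P(\s_{\ge3})=1-x^3/(1-x^2)$. Therefore
\[
\frac{x}{M\,P(\s_{\ge3})}=x(1-x^6)(1+x^2)(1-x^2-x^3)=\Pi .
\]
By~\eqref{eq:H} it follows that $\Pi H=xP(\g/(\mathfrak k+\s))\ge0$. Set
\[
r_n:=\dim(\mathfrak k/\n)_n,\qquad H^\flat:=M\,P(\g/\n)=H\prod_n(1-x^n)^{-r_n}.
\]
By Proposition~\ref{prop:ideal}, the free generators of $\n$ have generating series $\Pi H^\flat$. So~\eqref{eq:Hhat} becomes
\begin{equation}\label{eq:flat}
\widehat H=\frac{H^\flat}{1-\Pi H^\flat},
\end{equation}
which is~\eqref{eq:main}. Since $H^\flat\ge H$ and $\Pi H^\flat\ge\Pi H\ge0$, the inequality in the theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
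Note that $H_{\rm BK}=H_{\rm O}/(1-\Pi H_{\rm O})$, which gives (1). By~\eqref{eq:flat}, the series $H^\flat-H_{\rm O}$ and $\widehat H-H_{\rm BK}$ are either both zero or have the same lowest term. Together with $H\le H^\flat$, this gives (2) and (3).
\end{proof}

\subsection{Growth of the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By~\eqref{eq:H} and Lemma~\ref{lem:form} we have $\dim\g_2=1$. By Propositions~\ref{prop:stokes}~(3) and~\ref{prop:centralizer}, the Lie algebra $\g/\n$ is generated by one element in each of the weights $2,3,5,7,9,\dots$. Hence
\begin{equation}\label{eq:upper}
H^\flat\le\frac{M}{1-x^2-x^3/(1-x^2)}.
\end{equation}
So $H^\flat$ and $N:=\Pi H^\flat$ converge for $|x|<2/3$. Since $\n_2=\s_2=0$, we have $N=xP(\g/(\n+\s))\ge x/(1-x^2)$. Therefore $N(x_0)=1$ for a unique $x_0$ with $0<x_0\le(\sqrt5-1)/2<2/3$.

The coefficients of $N$ are non-negative and that of $x$ is positive. So $x_0$ is a simple zero of $1-N$, and it is the only zero in $|x|\le x_0$. By~\eqref{eq:flat}, the series $\widehat H/(1-x)$ is meromorphic on a larger disc, with a single simple pole at $x_0$. The theorem follows with $\alpha=1/x_0$.
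\end{proof}

We finish with a check in low weight. The dimensions found in~\cite{T1} attain the bound~\eqref{eq:upper} up to weight $7$. Hence $r_n=0$ for $n\le7$, and Theorem~\ref{thm:main} gives the following table.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$d$&1&2&3&4&5&6&7\\ \hline
$\dim Z_{\le d}$ (constants included)&1&2&3&5&8&12&19\\ \hline
free generators of $\n$ of weight $d$&1&0&1&0&1&1&1\\ \hline
$\dim\widehat Z_{\le d}$&2&4&8&15&28&51&92\\ \hline
\end{tabular}
\end{center}
The last line agrees with the values computed directly from the $q$-series in~\cite{BK}.

\end{document}
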